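# Edgeworth Expansions in Total Variation with One Derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a broad class of asymptotically linear statistics admits Edgeworth expansions of every order in total variation. Apart from moment conditions, the observations need only an absolutely continuous component, and the statistic needs only one weak derivative. As applications, we obtain complete expansions for U-statistics with Lipschitz kernels, their Studentized versions, and L-statistics, and we identify the leading terms in the Hellinger and entropic central limit theorems for U-statistics. Under any modulus of continuity weaker than Lipschitz, even convergence in total variation can fail.

**Keywords:** Edgeworth expansion; total variation; Hellinger distance; entropic central limit theorem; U-statistics.

## 1 Introduction

We establish Edgeworth expansions of every order in total variation (Thm. 2.1) for nonlinear, vector-valued statistics of independent observations. The proof rests on a smoothing inequality (Lem. 3.3) that gains arbitrary polynomial accuracy from a single derivative. For nondegenerate U-statistics of any order with Lipschitz kernels, Thm. 2.1 identifies the leading term of the Hellinger distance to a Gaussian (Sec. 2.1). It also covers smooth functions of U-statistics and L-statistics (Sec. 2.2).

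The Hellinger result has neither the logarithmic factor nor the score function assumptions of Austern and Mackey (2024). The expansions need no eigenvalue or irreducibility condition, and they continue past the $o(1/n)$ accuracy of Bickel et al. (1986) and Bloznelis and Götze (2022), in a stronger metric. The Lipschitz condition cannot be relaxed to any weaker modulus of continuity (Sec. 2.3).

## 2 Expanding a Statistic in Total Variation

Let $X_1,X_2,\dots$ be i.i.d. with law $\mu$ on $\mathbb R^d$, and fix a closed cube $Q\subset\mathbb R^d$. We write $Z$ for a standard Gaussian vector in $\mathbb R^k$, $\varphi$ for its density, and $h_\beta$ for the Hermite polynomial with multi-index $\beta$. We also write $[n]=\{1,\dots,n\}$, $\mathcal L(S)$ for the law of $S$, and $\|\nu\|_{\rm TV}=|\nu|(\mathbb R^k)$. The Hellinger distance between finite measures is given by $H^2(\nu,\nu')=\frac12\int(\sqrt{d\nu}-\sqrt{d\nu'})^2$, and ${\rm KL}$ denotes relative entropy.

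We call $g:\mathbb R^d\to\mathbb R^k$ *nonsingular* if it is Lipschitz on $Q$ and, for each $a\ne0$, the absolutely continuous part of $\mu$ gives positive mass to
$$\{x\in Q:\nabla(a\cdot g)(x)\neq0\}.$$
The gradient of a Lipschitz function vanishes almost everywhere on each level set, so a nonsingular $g\in L^2(\mu)$ has an invertible covariance matrix.

A *statistic* is a Borel function $F$ of $(X_1,\dots,X_n)$ that is Lipschitz on $Q^B$ for each $B\subseteq[n]$ and each fixed value of the other observations. No bound on these Lipschitz constants is imposed. A function has *degree at most $m$* if it is a sum of functions that each depend on at most $m$ of its arguments.

Let $F^{(i)}$ be $F$ with $X_i$ replaced by an independent copy. Let $P_B$ be the law of the sample after $(X_i)_{i\in B}$ are replaced by independent uniform points of $Q$. We write $F_n=\mathcal O(a_n)$ if, for every $p<\infty$,
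$$
\max_{|B|\le\log^2n}\Big(\|F_n\|_{L^p(P_B)}+\sqrt n\max_{i\in B}\|\nabla_iF_n\|_{L^p(P_B)}\Big)+\sqrt n\max_{i\le n}\|F_n-F_n^{(i)}\|_p=O(a_n).\tag{1}
$$

**Theorem 2.1** (Edgeworth expansion in total variation). *Let $W_n=\frac1{\sqrt n}\sum_{i\le n}g(X_i)+R_n$ be $\mathbb R^k$-valued statistics such that*

1. *$g$ is nonsingular, and $g(X_1)$ has mean zero, identity covariance, and moments of all orders;*
2. *$R_n=\mathcal O(n^{-\alpha})$ for some $\alpha\in(0,\frac12]$;*
3. *for each $b>0$, there are an integer $m$ and statistics $K_n$ of degree at most $m$ with $R_n-K_n=\mathcal O(n^{-b})$.*

*Then, for each $A>0$ and each sufficiently large fixed $D$,*
$$
\|\mathcal L(W_n)-\varphi_{n,D}\|_{\rm TV}=O(n^{-A})\quad\text{for}\quad\varphi_{n,D}\triangleq\varphi\sum_{|\beta|\le D}\frac{\mathbb E[h_\beta(W_n)]}{\beta!}h_\beta,\tag{2}
$$
$$
H(W_n,Z)=\Big(\frac18\sum_{1\le|\beta|\le D}\frac{\mathbb E[h_\beta(W_n)]^2}{\beta!}\Big)^{1/2}+O(n^{-2\alpha}).\tag{3}
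$$
*If, in addition, $W_n$ has a density $f_n$ and*
$$
\mathbb E[(\log_+f_n(W_n))^2]\ \text{ grows at most polynomially in }n,\tag{4}
$$
*then*
$$
{\rm KL}(W_n\|Z)=(4+o(1))H^2(W_n,Z)+O(n^{-A}).\tag{5}
$$

**Remark 1** (Hypotheses). Condition 3 is automatic when $R_n$ has bounded degree, and no symmetry is required. Only first derivatives enter (1), however large $A$ is. Unlike the constants of Austern and Mackey (2024), ours are not explicit.

**Remark 2** (Entropy condition). Some condition is needed for (5), since $W_n$ may have an atom. Condition (4) holds if $\sup f_n\le\exp(n^c)$ for some $c$. For $k=1$ it therefore holds whenever the Fisher information of $W_n$ is at most $\exp(n^c)$.

The proof, in Sec. 3, uses characteristic functions down to a scale slightly below $n^{-1/2}$. At each finer scale, we expand the statistic around a local affine approximation. Every Taylor term of the bounded-degree part omits some observation, and integrating over that observation kills the term. The errors are summable over all scales by a square function estimate of Dorronsoro (1985). The use of omitted observations is classical in the Fourier analysis of U-statistics (Callaert and Janssen, 1978).

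### 2.1 Application: Sharp Hellinger and Entropic CLTs for U-statistics

Call a symmetric Borel kernel $u:(\mathbb R^d)^m\to\mathbb R^k$ *admissible* if there is a function $\Lambda\geq 0$, bounded on $Q$ and with $\Lambda(X_1)$ having all moments, such that
$$
|u(x_1,\dots,x_m)|\le\sum_{j\le m}\Lambda(x_j),\qquad|u(x_1,x_2,\dots,x_m)-u(x_1',x_2,\dots,x_m)|\le|x_1-x_1'|\sum_{j\le m}\Lambda(x_j).\tag{6}
$$
The second bound is required only for $x_1,x_1'\in Q$. If $X_1$ has all moments, then every locally Lipschitz kernel with polynomially growing gradient is admissible. Examples include polynomials and the kernels of Gini's mean difference and distance covariance. Define
$$
U_n\triangleq\binom nm^{-1}\sum_{I\subseteq[n],\,|I|=m}u(X_I),\qquad\theta\triangleq\mathbb EU_n,\qquad u_1(x)\triangleq\mathbb E[u(x,X_2,\dots,X_m)]-\theta.
$$

**Theorem 2.2** (Complete expansion for U-statistics). *Suppose that $u$ is admissible and $u_1$ is nonsingular, and let $W_n={\rm Cov}(U_n)^{-1/2}(U_n-\theta)$. Then, for every integer $s\ge0$,*
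$$
\|\mathcal L(W_n)-\varphi_{n,3s}\|_{\rm TV}=O(n^{-(s+1)/2}).
$$
*Moreover, the Euclidean norm $|\mathbb E[W_n^{\otimes3}]|$ is $O(n^{-1/2})$, and*
$$
H(W_n,Z)=\frac{|\mathbb E[W_n^{\otimes3}]|}{\sqrt{48}}+O(1/n).
$$
*If (4) holds, then ${\rm KL}(W_n\|Z)=\frac1{12}|\mathbb E[W_n^{\otimes3}]|^2+o(1/n)$. For $k=1$, we have $\mathbb E[W_n^3]=\lambda_3/\sqrt n+O(1/n)$ with*
$$
\lambda_3\triangleq\frac{\mathbb E[u_1(X_1)^3]+3(m-1)\mathbb E[u_1(X_1)u_1(X_2)u(X_1,\dots,X_m)]}{\mathbb E[u_1(X_1)^2]^{3/2}}.
$$

The proof is in Sec. 4. Suppose that $u$ is Lipschitz and that $\mu$ has a density which is positive on a connected open set and zero elsewhere. Then, for large $Q$, nonsingularity is just the usual nondegeneracy condition $\det{\rm Cov}(u_1(X_1))\neq0$.

For $u(x,y)=xy$, Austern and Mackey (2024) obtain the Hellinger rate $O(\log n/\sqrt n)$ when $X_1$ lies in a compact subset of $(0,\infty)$ and has a score in $L^4$. Thm. 2.2 gives
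$$H(W_n,Z)=|\lambda_3|/\sqrt{48n}+O(1/n)$$
whenever $X_1$ has all moments, a nonzero mean, and an absolutely continuous component.

### 2.2 Application: Smooth Functions of U-statistics and L-statistics

Condition 3 of Thm. 2.1 also admits statistics of unbounded degree, as we verify in Sec. 5.

**Corollary 2.3** (Statistics of unbounded degree). *Consider either of the following settings.*

*(a) $U_n$ has an admissible vector-valued kernel, and $\Psi$ is a smooth, compactly supported, $\mathbb R^k$-valued function. Set $T_n=\Psi(U_n)$, $t=\Psi(\theta)$, and $g_0=m\nabla\Psi(\theta)u_1$.*

*(b) $X_1$ is real with distribution function $F$ and all moments, and $\Psi\in C^\infty[0,1]$. With $X_{(i)}$ the order statistics, set*
$$T_n=\sum_{i\le n}\big(\Psi(\tfrac in)-\Psi(\tfrac{i-1}n)\big)X_{(i)},\qquad t=\int_0^1F^{-1}d\Psi,$$
*and let $g_0$ be the primitive of $\Psi'\circ F$ with $\mathbb E[g_0(X_1)]=0$.*

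*If $g_0$ is nonsingular, then $W_n=\sqrt n\,{\rm Cov}(g_0(X_1))^{-1/2}(T_n-t)$ satisfies the hypotheses of Thm. 2.1 with $\alpha=\frac12$.*

In (a), changing $\Psi$ outside a neighborhood of $\theta$ changes the law by $O(n^{-A})$ for every $A$. Symmetrized products of admissible kernels are admissible. Hence (a) also gives expansions for U-statistics Studentized by the U-statistic estimator of ${\rm Var}(u_1(X_1))$.

### 2.3 Sharpness of the Lipschitz Condition

A standardized i.i.d. sum converges in total variation as soon as one partial sum has an absolutely continuous component (Prokhorov, 1952). The next result, proved in Sec. 6, shows that this fails for U-statistics just below Lipschitz regularity.

**Theorem 2.4** (Failure below Lipschitz regularity). *Let $\omega$ be concave and increasing on $[0,\infty)$, with $\omega(0)=0$ and $\omega(\delta)/\delta\to\infty$ as $\delta\downarrow0$. Let $\mu$ be uniform on $[-1,1]$. There is a symmetric real kernel $u$ on $[-1,1]^2$ with*
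$$|u(x,y)-u(x',y)|\le C\omega(|x-x'|)\quad\text{and}\quad u_1(x)=\max(x,0)-\tfrac14$$
*whose standardized U-statistic $W_n$ has the following properties. Its law has an absolutely continuous part of mass at least $1-2^{-n}$ for every $n\geq2$, and $\limsup_nH(W_n,Z)>0$.*

### 2.4 Related Work

For i.i.d. sums, convergence in total variation and in entropy is due to Prokhorov (1952) and Barron (1986). For the corresponding expansions, see Bally and Caramellino (2016) and Bobkov et al. (2013). Bhattacharya and Ghosh (1978) obtain expansions of every order for smooth functions of finitely many sample means.

For U-statistics of order two, Callaert et al. (1980) and Bickel et al. (1986) reach accuracy $o(1/n)$ in Kolmogorov distance, as does Helmers (1982) for L-statistics. For general symmetric statistics, Bentkus et al. (1997) reach $O(1/n)$ under Cramér's condition, and Bloznelis and Götze (2022) reach $o(1/n)$ under an added irreducibility condition. The results for U-statistics and symmetric statistics allow discontinuous kernels and few moments. Götze (1984) expands the distribution functions of von Mises functionals under smoothness conditions on their limit laws.

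In stronger distances, Chatterjee (2009) proves total variation bounds for twice differentiable statistics. Bally and Caramellino (2019) treat stochastic polynomials, and U-statistics of that form, under Doeblin's condition. The regularization lemmas of Bally et al. (2020) use more derivatives as the desired accuracy increases. Closest to our application is the work of Austern and Mackey (2024), who bound the Hellinger distance for U-statistics of order two in terms of two score functions of the statistic itself. We know of no earlier total variation expansion of arbitrary order for general U-statistics with Lipschitz kernels.

## 3 Proof of Thm. 2.1: Edgeworth expansion in total variation

Throughout, $c$ and $C$ denote positive constants that do not depend on $n$. Fix a real, even Schwartz function $\kappa$ on $\mathbb R^k$ with $\hat\kappa(t)=1$ for $|t|\le1$ and $\hat\kappa(t)=0$ for $|t|\ge2$. Define
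$$\kappa_\delta\triangleq\delta^{-k}\kappa(\cdot/\delta)\quad\text{and}\quad\Delta_\delta(\nu)\triangleq\|\nu-\nu*\kappa_\delta\|_{\rm TV},$$
and write $\Delta_\delta(S)$ for $\Delta_\delta(\mathcal L(S))$. The functional $\Delta_\delta$ is a translation-invariant seminorm, and $\Delta_\delta(\nu)\le C\|\nu\|_{\rm TV}$. Since all moments of $\kappa$ of positive order vanish, Taylor's theorem gives
$$
\|f-f*\kappa_\delta\|_{L^1}\le C_q\delta^q\|\nabla^qf\|_{L^1}\quad\text{for Schwartz }f\text{ and all }q\geq1.\tag{7}
$$

Set $\gamma\triangleq\alpha/4$ and $\delta_n\triangleq n^{-1/2-\gamma}$. The following lemmas, proved in Secs. 3.1 and 3.3, treat the scales below and above $\delta_n$.

**Lemma 3.1** (Fine-scale smoothness). *For every $A$, $\Delta_{\delta_n}(W_n)=O(n^{-A})$.*

**Lemma 3.2** (Characteristic function expansion). *For every $A$, there are polynomials $P_n$, with degrees and coefficients bounded in $n$, such that*
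$$\sup_{|v|\le2/\delta_n}\big|\mathbb E[e^{iv\cdot W_n}]-e^{-|v|^2/2}P_n(v)\big|=O(n^{-A}).$$

Apply Lem. 3.2 with exponent $2A+2k$, and let $\varphi p_n$ be the function with Fourier transform $e^{-|v|^2/2}P_n(v)$. The polynomials $p_n$ again have bounded degrees and coefficients.

By Fourier inversion, $(\mathcal L(W_n)-\varphi p_n)*\kappa_{\delta_n}$ is uniformly $O(n^{-2A-k})$, so its $L^1$ norm on $\{|x|\le n\}$ is $O(n^{-2A})$. The same bound holds on $\{|x|>n\}$, because $W_n$ has bounded moments of all orders and $\kappa$ is Schwartz. Lem. 3.1 and (7) then give
$$\|\mathcal L(W_n)-\varphi p_n\|_{\rm TV}=O(n^{-2A}).$$
By Cauchy–Schwarz, $\mathbb E[h_\beta(W_n)]-\int h_\beta\varphi p_n=O(n^{-A})$ for each $\beta$. Expanding $p_n$ in Hermite polynomials proves (2) for every $D\ge\sup_n\deg p_n$.

We next prove (3). Moments of $n^{-1/2}\sum_ig(X_i)$ are within $O(n^{-1/2})$ of Gaussian moments, so condition 2 gives $\mathbb E[h_\beta(W_n)]=O(n^{-\alpha})$ for $\beta\ne0$. Thus $\varphi_{n,D}=\varphi(1+y_n)$ for a polynomial $y_n$ with coefficients $O(n^{-\alpha})$. For large $D$,
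$$H^2\big(\mathcal L(W_n),\varphi(1+y_n)_+\big)\le\tfrac12\|\mathcal L(W_n)-\varphi_{n,D}\|_{\rm TV}=O(n^{-4\alpha}).$$
The inequality $|\sqrt{(1+y)_+}-1-y/2|\le y^2$ gives
$$H\big(\varphi(1+y_n)_+,\varphi\big)=\|y_n(Z)\|_2/\sqrt8+O(n^{-2\alpha}).$$
The triangle inequality and Hermite orthogonality now yield (3).

Finally, assume (4). Let $\epsilon=n^{-\alpha/2}$ and
$$\mathcal G=\{x:|x|\le\log n,\ |f_n(x)/\varphi(x)-1|\le\epsilon\}.$$
For each $D$ and large $n$, we have $|y_n|\le\epsilon/2$ on the ball $\{|x|\le\log n\}$. On this ball but outside $\mathcal G$, it follows that $f_n+\varphi\le6|f_n-\varphi_{n,D}|/\epsilon$. Outside the ball, $\varphi$ and $|\varphi_{n,D}|$ have superpolynomially small integrals. Hence (2) shows that $\int_{\mathcal G^c}(f_n+\varphi)=O(n^{-A})$ for every $A$.

The relative entropy is the integral of the nonnegative function $f_n\log(f_n/\varphi)-f_n+\varphi$. On $\mathcal G$ this function equals $(2+O(\epsilon))(\sqrt{f_n}-\sqrt\varphi)^2$. On $\mathcal G^c$ it is at most $f_n(\log_+f_n+C+|x|^2)+\varphi$, whose integral there is superpolynomially small by Cauchy–Schwarz and (4). This proves (5). ∎

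### 3.1 Proof of Lem. 3.1: Fine-scale smoothness

Fix a smooth probability density $\rho$ with compact support in $(0,1)^k$. We will reduce the claim to the following inequality, proved in Sec. 3.2.

**Lemma 3.3** (Smoothing inequality). *Let $m\ge1$ and $q\ge2$ be integers, and let $J=mq$. Let $Y_1,\dots,Y_J$ be i.i.d. with density $\rho$. Let $K,r:([0,1]^k)^J\to\mathbb R^k$ be Lipschitz, with $K$ of degree at most $m$. Then $S=\sum_jY_j+K(Y)+r(Y)$ satisfies*
$$
\Delta_\delta(S)\le C\big(\delta^q+\|\nabla K\|_{L^q}^{q/2}+\|\nabla r\|_{L^1}^{1/2}\big)\quad\text{for all }\delta\in(0,1],
$$
*where $C$ depends only on $k,m,q,\rho$, and $\kappa$.*

The measure $\mu$ need not dominate any smooth density. We therefore use a signed version of the classical splitting technique (Prokhorov, 1952; Nummelin, 1978).

**Step 1: Local coordinates.** Let $f_\mu$ be the density of the absolutely continuous part of $\mu$. Nonsingularity says that $\int_Q\nabla g\nabla g^\top f_\mu$ is positive definite. By Lem. 7.2(a), there are a $C^1$ function $\tilde g$ and a Borel set $E$ in the interior of $Q$ such that $g=\tilde g$ and $f_\mu\ge c$ on $E$, and $\int_E\nabla\tilde g\nabla\tilde g^\top$ is positive definite. We may assume that every point of $E$ is a Lebesgue density point of $E$.

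The columns of $\nabla\tilde g(x)$, $x\in E$, span $\mathbb R^k$. Hence
$$G(x_1,\dots,x_k)\triangleq\sum_{j\le k}\tilde g(x_j)$$
has a surjective derivative at some $x^*\in E^k$. Complete $G$ to a system $(G,z)$ of $C^1$ coordinates near $x^*$. In these coordinates, take a cube of small side $a$ centered at $x^*$, and on it write $G=G_0+ay$ with $y\in[0,1]^k$.

Let $\nu$ be the law on $Q^k$ under which $y$ has density $\rho$ and $z$ is independent and uniform. Since $x^*$ is a density point of $E^k$, we can fix $a$ so small that $\nu(E^k)\ge3/4$. Since $\nu$ has a bounded density, $p\nu|_{E^k}\le\mu^{\otimes k}$ for some $p\in(0,1)$.

**Step 2: Signed splitting.** Let $N=\lceil2(A+1)p^{-1}\log n\rceil$, and group the first $kN$ observations into $N$ blocks of size $k$. Give each block a mark in $\{0,1\}$, so that the marked blocks are i.i.d. with law
$$\pi=(\mu^{\otimes k}-p\nu|_{E^k})_0+(p\nu|_{E^k})_1.$$
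The subscript indicates the mark. For a block with mark 1, replace its contribution $\sum_jg(x_j)$ to the linear part of $W_n$ by $G(x)$. Under $\pi$, this leaves $W_n$ unchanged.

Write $\pi=(p\nu)_1+\sigma$. The signed measure $\sigma$ has total variation
$$1-p\nu(E^k)+p(1-\nu(E^k))\le1-p/2.$$
Fix $b\ge1$, take $m$ and $K_n$ from condition 3, and set $r_n=R_n-K_n$. Note that $K_n=\mathcal O(n^{-\alpha})$. Fix also $q\ge2$, and let $J=mq$.

Expand the factors of $\pi^{\otimes N}$ from left to right, stopping when $J$ factors $(p\nu)_1$ have appeared. The terms in which this never happens have total variation at most
$$JN^J(1-p/2)^{N-J}=O(n^{-A}).$$
There are at most $2^N$ other terms. Each has $J$ *special* blocks with measure $(p\nu)_1$, and its remaining blocks have measure $\sigma$ or $\pi$.

**Step 3: Conditional smoothing.** In one such term, fix everything except the coordinates $y_1,\dots,y_J$ of the special blocks. Then
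$$\frac{\sqrt n}aW_n=\text{const}+\sum_{j\le J}y_j+\frac{\sqrt n}aK_n+\frac{\sqrt n}ar_n,$$
and Lem. 3.3 applies with $\delta=n^{-\gamma}/a$. Since $\Delta_\delta$ is a seminorm, we may integrate the resulting bound against the total variation measure of the fixed variables. That bound does not depend on the marks.

With marks removed, both $|\sigma|$ and $\pi$ are at most $C_1(\mu^{\otimes k}+{\rm Unif}(Q^k))$, where $C_1\geq1$ depends only on Step 1. Lebesgue measure in the coordinates $(y,z)$ is bounded by a multiple of ${\rm Unif}(Q^k)$. By the chain rule and Jensen's inequality, the gradient terms are therefore controlled by (1), for sets $B\subseteq[kN]$ that contain the special blocks. Here $kN\le\log^2n$ for large $n$. We obtain
$$
\Delta_{\delta_n}(W_n)\le O(n^{-A})+C(4C_1)^N\big(n^{-\gamma q}+n^{-\alpha q/2}+n^{-b/2}\big).
$$
The factor $(4C_1)^N$ is bounded by a power of $n$ whose exponent does not depend on $b$, $m$, or $q$. Choosing $b$ and then $q$ large completes the proof. ∎

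### 3.2 Proof of Lem. 3.3: Smoothing inequality

**Step 1: Lipschitz truncation.** Take any positive $\epsilon\ge\|\nabla K\|_{L^q}^{1/2}$ and $\eta\ge\|\nabla r\|_{L^1}^{1/2}$. We must show that $\Delta_\delta(S)\le C(\delta^q+\epsilon^q+\eta)$, and we may assume that $\epsilon$ and $\eta$ are below a small constant.

Write $K=\sum_{|I|\le m}K_I(y_I)$ for the Hoeffding decomposition under Lebesgue measure (Sec. 7). Then $\|\nabla K_I\|_{L^q}\le2^m\epsilon^2$. By Lem. 7.2(b), we can replace each $K_I$ by a $C\epsilon$-Lipschitz function of $y_I$, and $r$ by a $C\eta$-Lipschitz function. This changes $\mathcal L(S)$ by at most $C(\epsilon^q+\eta)$ in total variation.

After subtracting constants and multiplying by cutoffs, we may further assume that each $K_I$ and $r$ is defined on the whole Euclidean space of its own variables and supported in a fixed cube. Their gradients then have $L^2$ norms at most $C\epsilon$ and $C\eta$ respectively.

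Now $S=S(Y)$ for a function $S(y)$ on $\mathbb R^{kJ}$ whose Jacobian in each $y_j$ is within $1/2$ of the identity in operator norm. In particular, $|S(Y)|\le C$. Conditioning on $Y_2,\dots,Y_J$ shows that $S(Y)$ has a density bounded by $C$.

**Step 2: Dyadic decomposition.** The function $\mathcal L(S)*\kappa_\delta$ has $L^1$ norm $O(\delta^q)$ outside a fixed ball. It thus suffices to bound $\mathbb E[(f-f*\kappa_\delta)(S)]$ for continuous $f$ with $|f|\le1$ and support in a slightly larger ball. We have, with uniform convergence,
$$f-f*\kappa_\delta=\sum_\tau f_\tau,\qquad f_\tau\triangleq f*\kappa_{\tau/2}-f*\kappa_\tau,\qquad\tau\in\{\delta,\delta/2,\delta/4,\dots\}.$$
The transform $\hat f_\tau$ is supported in $\{1/\tau\le|t|\le4/\tau\}$. Differentiating the kernels and applying Plancherel's theorem give
$$
\|\nabla^jf_\tau\|_\infty\le C\tau^{-j}\quad(0\le j\le q)\qquad\text{and}\qquad\sum_\tau\|f_\tau\|_{L^2}^2\le C.\tag{8}
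$$
Let $w(\xi)=\prod_{j\le J}\kappa_4(\xi_j)$. By (7), replacing $\rho$ with $\rho*\kappa_{4\tau}$ costs $O(\tau^q)$, so
$$
\mathbb E[f_\tau(S)]=\iint f_\tau(S(y+\tau\xi))\,w(\xi)\,\rho^{\otimes J}(y)\,d\xi\,dy+O(\tau^q).\tag{9}
$$

**Step 3: Cancellation.** For a Lipschitz function $F$ and a standard Gaussian vector $Z'$ of matching dimension, define
$$
e_\tau F(y,\xi)\triangleq\frac{F(y+\tau\xi)-F(y)}\tau-\mathbb E[\nabla F(y+\tau Z')]\,\xi.\tag{10}
$$
Then
$$S(y+\tau\xi)=\ell+\tau e_\tau K+\tau e_\tau r\quad\text{with}\quad\ell\triangleq S(y)+\tau\sum_{j\le J}M_j\xi_j.$$
The matrices $M_j$ depend on $(y,\tau)$ but not on $\xi$, and they are within $1/2$ of the identity. Taylor's theorem and (8) yield
$$
\begin{aligned}
f_\tau(S(y+\tau\xi))={}&\sum_{|\beta|<q}\frac{\tau^{|\beta|}}{\beta!}\partial^\beta f_\tau(\ell)\,(e_\tau K)^\beta+\tau\nabla f_\tau(\ell)\cdot e_\tau r\\
&+O\big(|e_\tau K|^q+|e_\tau K||e_\tau r|+|e_\tau r|^2\big).
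\end{aligned}\tag{11}
$$

The sum over $\beta$ integrates to zero against $w(\xi)\,d\xi$. To see this, note that $e_\tau K_I$ depends on $\xi$ only through $\xi_I$. So $(e_\tau K)^\beta$ is a sum of terms, each depending on at most $m(q-1)<J$ of the vectors $\xi_j$. If a term omits $\xi_j$, then integrating over $\xi_j$ produces a factor of the form
$$\int\partial^\beta f_\tau(s+\tau M_j\xi_j)\,\kappa_4(\xi_j)\,d\xi_j.$$
As a function of $s$, this factor has Fourier transform $\widehat{\partial^\beta f_\tau}(t)\,\hat\kappa(4\tau M_j^\top t)$. That transform vanishes identically, since $|4\tau M_j^\top t|\ge2$ whenever $|t|\ge1/\tau$.

**Step 4: Summation over scales.** For a nonnegative function $F$ of $(\tau,y,\xi)$, write
$$\langle F\rangle\triangleq\sum_\tau\iint F\,|w(\xi)|\,\rho^{\otimes J}(y)\,d\xi\,dy.$$
Lem. 7.3, applied to each $K_I$ in its own variables and to $r$, and the pointwise bound $|e_\tau K|\le C\epsilon|\xi|$ give
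$$\langle|e_\tau K|^2\rangle\le C\epsilon^2,\qquad\langle|e_\tau K|^q\rangle\le C\epsilon^q,\qquad\langle|e_\tau r|^2\rangle\le C\eta^2.$$
The error term in (11) therefore contributes at most $C(\epsilon^q+\eta)$ in total.

It remains to bound the term linear in $e_\tau r$. Since $f_\tau=f_\tau*\kappa_{\tau/4}$ and $|\ell-S(y)|\le C\tau|\xi|$, Cauchy–Schwarz gives
$$
|\tau\nabla f_\tau(\ell)|^2\le C(1+|\xi|)^{k+1}\int\frac{|f_\tau(s)|^2\,\tau^{-k}}{(1+|S(y)-s|/\tau)^{k+1}}\,ds.
$$
As $S(Y)$ has a bounded density, (8) implies $\langle|\tau\nabla f_\tau(\ell)|^2\rangle\le C$. A second application of Cauchy–Schwarz gives $\langle|\tau\nabla f_\tau(\ell)\cdot e_\tau r|\rangle\le C\eta$. Summing (9) over $\tau$ completes the proof. ∎

### 3.3 Proof of Lem. 3.2: Characteristic function expansion

Take $K=K_n$ from condition 3 with $b=A+1$. Replacing $R_n$ by $K$ changes the characteristic function by $O(|v|n^{-b})=O(n^{-A})$, so we may assume $W_n=L+K$ with $L=n^{-1/2}\sum_ig(X_i)$. Let $\psi(t)=\mathbb E[e^{it\cdot g(X_1)}]$, and fix an integer $q\ge\max(2,A/\gamma)$.

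**The range $|v|\le n^\gamma$.** Since $|v|\|K\|_q=O(n^{-\gamma})$,
$$\mathbb E[e^{iv\cdot W_n}]=\sum_{|\beta|<q}\frac{(iv)^\beta}{\beta!}\mathbb E[K^\beta e^{iv\cdot L}]+O(n^{-A}).$$
Each $F=K^\beta$ has degree at most $mq$ and bounded $L^2$ norm. Regard its Hoeffding components $F_I$ with $|I|=l$ as functions on $(\mathbb R^d)^l$, and set $\bar F_l=n^{-l/2}\sum_{|I|=l}F_I$. Cauchy–Schwarz and the identity $\sum_I\|F_I\|_2^2=\|F\|_2^2$ give $\|\bar F_l\|_2\le\|F\|_2$. As each $F_I$ is canonical,
$$
\mathbb E[Fe^{iv\cdot L}]=\sum_{l\le mq}\psi(v/\sqrt n)^{n-l}\,\mathbb E\Big[\bar F_l(X_1,\dots,X_l)\prod_{j\le l}\sqrt n\big(e^{iv\cdot g(X_j)/\sqrt n}-1\big)\Big].
$$

Fix any $A'$. Expanding the exponentials to high order shows that each expectation on the right is a polynomial in $v$, of bounded degree and with bounded coefficients, plus $O(n^{-A'})$. Expanding $\log\psi$ shows the same for
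$$(n-l)\log\psi(v/\sqrt n)+|v|^2/2.$$
This last quantity is $O((1+|v|)^3/\sqrt n)=O(n^{-1/8})$, so its exponential has such an expansion as well. Multiplying these expansions, with $A'$ large, defines $P_n$.

**The range $n^\gamma\le|v|\le2n^{1/2+\gamma}$.** Here $e^{-|v|^2/2}P_n(v)$ is superpolynomially small, so we need only show that $\mathbb E[e^{iv\cdot W_n}]=O(n^{-A})$.

By Step 1 of Sec. 3.1, $\sum_{j\le k}g(X_j)$ has an absolutely continuous component. The Riemann–Lebesgue lemma and a Taylor expansion at zero therefore give
$$|\psi(t)|\le\exp(-c\min(|t|^2,1)).$$
Let $N=\lceil n^\gamma\max(n/|v|^2,1)\rceil\le n$ and $K'=K-\mathbb E[K\mid X_{N+1},\dots,X_n]$. By Lem. 7.1 and (1),
$$|v|\,\|K'\|_q\le C|v|\sqrt N\,n^{-1/2-\alpha}\le Cn^{3\gamma/2-\alpha}\le Cn^{-\gamma}.$$
We may thus replace $e^{iv\cdot K'}$ by its Taylor polynomial of degree $q-1$, at cost $O(n^{-A})$.

Condition on $X_{N+1},\dots,X_n$. For $|\beta|<q$, the function $(K')^\beta$ has $O(N^{mq})$ Hoeffding components in $X_1,\dots,X_N$. Each has unconditional $L^1$ norm $O(1)$ and omits at least $N-mq$ of these observations. Integrating over the omitted observations bounds the total contribution by
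$$C|v|^qN^{mq}|\psi(v/\sqrt n)|^{N-mq}\le Cn^{(m+1)q}\exp(-cn^\gamma).\qquad∎$$

## 4 Proof of Thm. 2.2: Complete expansion for U-statistics

Let $u_1,\dots,u_m$ be the canonical kernels of $u$. The decomposition of Hoeffding (1948) gives
$$
\sqrt n(U_n-\theta)=mV_1+\sum_{l=2}^mc_{n,l}V_l,\qquad V_l\triangleq n^{-l/2}\sum_{|I|=l}u_l(X_I),\qquad c_{n,l}=O(n^{-(l-1)/2}).\tag{12}
$$
Each $u_l$ satisfies (6) with $\Lambda$ replaced by $C(1+\Lambda)$. It also integrates to zero under $\mu$ in each argument, for all values of the other arguments.

We claim that $V_l=\mathcal O(1)$. Under $P_B$, condition on $X_B$ and group the sets $I$ according to $I\cap B$. By Lem. 7.1, a group with $|I\cap B|=j$ has a sum of $L^p$ norm $O(n^{(l-j)/2})$. Hence
$$\|V_l\|_{L^p(P_B)}\le C\sum_{j=0}^l(|B|/\sqrt n)^j=O(1).$$
For $i\in B$ and almost every value of $X_B$, the gradients $\nabla_iu_l(X_I)$ are again canonical in the observations outside $B$. This follows from Rademacher's theorem, Fubini's theorem, and dominated convergence, using (6). The same grouping, over the sets $I\ni i$, gives $\|\nabla_iV_l\|_{L^p(P_B)}=O(n^{-1/2})$. Finally, Lem. 7.1 gives $\|V_l-V_l^{(i)}\|_p=O(n^{-1/2})$, proving the claim.

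Let $\Sigma={\rm Cov}(u_1(X_1))$. By orthogonality, $n\,{\rm Cov}(U_n)=m^2\Sigma+O(1/n)$. Thus Thm. 2.1 applies with $g=\Sigma^{-1/2}u_1$, $\alpha=\frac12$, and $K_n=R_n$.

To truncate the expansion, we recall the cumulant bound of Bhattacharya and Puri (1983). A joint cumulant of $u(X_{I_1}),\dots,u(X_{I_j})$ vanishes unless the intersection graph of $I_1,\dots,I_j$ is connected. There are $O(n^{j(m-1)+1})$ such tuples. Hence the cumulants of $W_n$ of order $j\geq2$ are $O(n^{1-j/2})$.

Since $W_n$ is standardized, the Hermite generating function expresses $\mathbb E[h_\beta(W_n)]$ as a sum of products of cumulants, whose orders are at least 3 and add up to $|\beta|$. A product of $b\le|\beta|/3$ such cumulants is $O(n^{-(|\beta|-2b)/2})$. This is $O(n^{-(s+1)/2})$ when $|\beta|>3s$, so the first claim follows from (2).

The Hellinger and entropy claims follow from (3), (5), and the identity
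$$\sum_{|\beta|=3}\frac{\mathbb E[h_\beta(W_n)]^2}{\beta!}=\frac16|\mathbb E[W_n^{\otimes3}]|^2.$$
For $k=1$, (12) gives
$$W_n=\Sigma^{-1/2}\big(V_1+(m-1)n^{-1/2}V_2\big)+O(1/n)\quad\text{in }L^3.$$
Cubing and taking expectations gives the formula for $\lambda_3$. ∎

## 5 Proof of Cor. 2.3: Statistics of unbounded degree

(a) By Sec. 4,
$$F_n\triangleq\sqrt n(U_n-\theta)=mV_1+\mathcal O(n^{-1/2})=\mathcal O(1).$$
Suppose that $\zeta$ is $C^1$, with $\zeta(0)=0$ and $|\nabla\zeta(z)|\le C|z|^{l-1}$. The chain rule, the mean value theorem, and Hölder's inequality then give $\zeta(F_n/\sqrt n)=\mathcal O(n^{-l/2})$. Apply this to the remainder of the Taylor polynomial of degree $l-1$ of $\Psi$ at $\theta$. The case $l=2$ gives condition 2. Large $l$ gives condition 3, because the Taylor polynomial evaluated at $U_n$ has degree at most $m(l-1)$.

(b) Now let $F_n$ be the empirical distribution function. Integration by parts gives
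$$T_n-t=-\int\big(\Psi(F_n(x))-\Psi(F(x))\big)dx.$$
Expand $\Psi(F_n(x))$ about $F(x)$. After integration, the $j$th Taylor term has degree at most $j$, and the linear term contributes $n^{-1}\sum_ig_0(X_i)$.

Let $G_{n,l}$ be the integral of the remainder after the terms of degree less than $l$, and let $d_n=\sup|F_n-F|+1/n$. Then
$$|G_{n,l}|\le Cd_n^{l-1}\int|F_n-F|,$$
and moving one observation a distance $h$ changes $G_{n,l}$ by at most $Cd_n^{l-1}h/n$.

The inequality $\mathbb P(\sqrt n\sup|F_n-F|>x)\le Ce^{-2x^2}$ of Dvoretzky et al. (1956) gives $\|d_n\|_p=O(n^{-1/2})$. For $p\ge2$, Minkowski's inequality and Lem. 7.1 give
$$\Big\|\int|F_n-F|\Big\|_p\le\frac C{\sqrt n}\int(F(1-F))^{1/p}=O(n^{-1/2}).$$
Replacing at most $\log^2n$ observations by points of $Q$ changes both quantities by $O(\log^2n/n)$ in $L^p$. Therefore $G_{n,l}=\mathcal O(n^{-l/2})$, and we conclude as in (a). ∎

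## 6 Proof of Thm. 2.4: Failure below Lipschitz regularity

We arrange for one rare observation to round the contributions of all the others to a lattice. Sawtooth functions play a related role in an example of Bentkus et al. (1997), whose kernel depends on $n$.

**Staircases.** Normalize $\omega(1)=1$, and let $\tilde\omega(\delta)=\sqrt{\delta\omega(\delta)}$. This function is concave, with $\tilde\omega(\delta)/\delta\to\infty$ and $\tilde\omega(\delta)/\omega(\delta)\to0$ as $\delta\downarrow0$.

Given $j_0$, set $\ell_j=2^{-j}$ for $j\le j_0$ and $\ell_j=4^{-j}/\tilde\omega(2^{-j})$ for $j>j_0$. By concavity, $2^j\ell_j$ is nonincreasing and tends to zero, and $\tilde\omega(\ell_j)\ge2^{-j}$. Form the symmetric Cantor set in $[0,1]$ whose $j$th generation consists of $2^j$ intervals of length $\ell_j$. We call the distribution function $\Pi$ of its natural measure a *staircase*.

A staircase is rational-valued almost everywhere, satisfies $\Pi(1-x)=1-\Pi(x)$, and maps each dyadic interval of length $2^{-j_0}$ onto itself. If $\ell_{j+1}<|x-x'|\le\ell_j$, then $|\Pi(x)-\Pi(x')|\le2^{1-j}$. Hence, uniformly in $j_0$,
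$$|\Pi(x)-\Pi(x')|\le4\tilde\omega(|x-x'|).\tag{13}$$

**The kernel.** We define $\chi_l$ and $b_l$ on $[0,1]$ recursively in $l\geq1$ and extend them by zero. Write $n=n_l=4^{l+1}$.

Let $F_l$ be the piecewise linear function that is odd about $1/2$ and takes the values $0,1,1,0,0$ at $0,\frac1n,\frac2n,\frac3n,\frac12$. Set $\chi_l=F_l\circ\Pi$ for a staircase with $2^{j_0}\ge n$. Then $\chi_l=1$ on $[\frac1n,\frac2n]$, and $\chi_l=0$ on $[\frac3n,1-\frac3n]$.

Let $s_l$ be the odd, 1-periodic function that equals $z$ for $|z|\le\frac12-\frac1n$ and is linear on $[\frac12-\frac1n,\frac12+\frac1n]$. For an integer $M_l$ chosen below, take a staircase $\Pi_l$ with $\sup_x|\Pi_l(x)-x|\le1/(ln^2M_l)$, and set
$$b_l(x)=-\frac1{M_l}s_l\big((n-1)M_l\Pi_l(x)\big).$$
Both $\chi_l$ and $b_l$ vanish at $0$ and $1$, integrate to zero, and are rational-valued almost everywhere. Define
$$u(x,y)=x_++y_++\sum_{l\ge1}\big(b_l(x)\chi_l(-y)+b_l(y)\chi_l(-x)\big).$$

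By (13), the $l$th summand has modulus of continuity at most $C\min(n_l^2\tilde\omega(\delta),1/M_l)$ in each variable. For large $M_l$, this is at most $2^{-l}\omega(\delta)$ for all $\delta$, and the summand is bounded by $2^{-l}$. Then $u$ has the required modulus, and $u_1(x)=x_+-\frac14$. For every sample size $n$,
$$T_n\triangleq\sum_{i<j\le n}u(X_i,X_j)=(n-1)\sum_i(X_i)_++\sum_lD_{n,l},\qquad D_{n,l}\triangleq\sum_ib_l(X_i)\sum_j\chi_l(-X_j).$$
Almost surely, only finitely many $D_{n,l}$ are nonzero, and all are rational. So $T_n$ is absolutely continuous on the event that some $X_i$ is positive, which has probability $1-2^{-n}$.

We now choose $M_l$ to be a factorial, large enough for the bounds above and so large that
$$\mathbb P\Big(\sum_{j<l}D_{n_l,j}\in M_l^{-1}\mathbb Z\Big)\geq1-1/l.$$

**Nonconvergence.** Let $n=n_l$. Consider the event that exactly one observation lies in $[-\frac2n,-\frac1n]$ and that every other observation $x$ satisfies both of the following:

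- $\chi_j(-x)=0$ for all $j\ge l$;
- if $x>0$, then $(n-1)M_lx$ is within $\frac12-\frac2n$ of an integer.

These requirements exclude a set of length at most $12/n$. The event therefore has probability at least $\frac12(1-6/n)^{n-1}$.

On this event, $D_{n,j}=0$ for $j>l$, and $D_{n,l}=\sum_ib_l(X_i)$. Also, each $(n-1)(X_i)_++b_l(X_i)$ is within $1/(lnM_l)$ of $M_l^{-1}\mathbb Z$. Consequently
$$\mathbb P\big({\rm dist}(M_lT_n,\mathbb Z)\le1/l\big)\ge\tfrac12e^{-6}-o(1).$$
A Gaussian variable of variance at least one lies within $1/l$ of $\mathbb Z$ with probability $O(1/l)$, uniformly in its mean. Since ${\rm Var}(T_n)\ge n(n-1)^2{\rm Var}((X_1)_+)\ge1$, the total variation distance between $W_{n_l}$ and $Z$ stays bounded away from zero. So does the Hellinger distance. ∎

## 7 Additional Lemmas

A function of independent variables is *canonical* if it integrates to zero in each argument. Every integrable function $F$ of independent variables has a Hoeffding decomposition $F=\sum_IF_I$. Here $F_I$ is a canonical function of the variables indexed by $I$ and is a signed sum of $2^{|I|}$ conditional expectations of $F$. The components are orthogonal if $F\in L^2$, and they vanish for $|I|>m$ if $F$ has degree at most $m$.

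**Lemma 7.1** (Moment inequalities). *Let $p\ge2$. For functions of independent variables,*
$$\big\|F-\mathbb E[F\mid X_{N+1},\dots,X_n]\big\|_p\le C\sqrt N\max_i\|F-F^{(i)}\|_p,$$
*and, for canonical $F_I$,*
$$\Big\|\sum_{|I|=l}F_I(X_I)\Big\|_p^2\le C\sum_{|I|=l}\|F_I(X_I)\|_p^2.$$
*The constants depend only on $p$, $l$, and the dimension of the range.*

*Proof.* Real martingale differences satisfy $\|\sum_iD_i\|_p^2\le(p-1)\sum_i\|D_i\|_p^2$ (Rio, 2009, Thm. 2.1). For the first claim, apply this coordinatewise to
$$D_i=\mathbb E[F-F^{(i)}\mid X_1,\dots,X_i,X_{N+1},\dots,X_n],\qquad i\le N.$$
For the second, apply it $l$ times, grouping the terms by the largest element of $I$, then by the second largest, and so on. ∎

**Lemma 7.2** (Approximation of Lipschitz functions). *Let $F$ be a Lipschitz function from a cube in $\mathbb R^N$ to $\mathbb R^k$.*

*(a) (Evans and Gariepy, 1992, Sec. 6.6.) For each $\epsilon>0$, there is a $C^1$ function on $\mathbb R^N$ whose value and gradient agree with those of $F$ outside a subset of the cube of measure at most $\epsilon$.*

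*(b) (Acerbi and Fusco, 1984; Hajłasz, 1996.) For each $p\ge1$ and $\lambda>0$, there is a $C\lambda$-Lipschitz function on $\mathbb R^N$ that agrees with $F$ outside a subset of the cube of measure at most $C\lambda^{-p}\|\nabla F\|_{L^p}^p$. Here $C$ depends only on $N$, $k$, and $p$.*

The last lemma is an elementary $L^2$ form of the theorem of Dorronsoro (1985).

**Lemma 7.3** (Square function estimate). *If $F$ is Lipschitz and compactly supported on $\mathbb R^N$, then the error (10) satisfies, for all $\xi$ and all $\delta>0$,*
$$\sum_{\tau\in\{\delta,\delta/2,\dots\}}\int|e_\tau F(y,\xi)|^2dy\le C(1+|\xi|)^4\|\nabla F\|_{L^2}^2.$$

*Proof.* The map $F\mapsto e_\tau F(\cdot,\xi)$ is the Fourier multiplier with symbol
$$\frac{e^{i\tau\xi\cdot t}-1}\tau-i(\xi\cdot t)e^{-\tau^2|t|^2/2}.$$
Its modulus is at most $C(1+|\xi|)^2|t|\min(\tau|t|,(\tau|t|)^{-1})$. The squares of the last factor have a sum over dyadic $\tau$ that is bounded uniformly in $t$. Plancherel's theorem completes the proof. ∎
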